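\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ra}{\mathcal{R}_{\vec{\alpha}}}

\begin{document}

\title{Coalitional Manipulation of Every Scoring Rule with a Constant Number of Extra Manipulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study unweighted coalitional manipulation under positional scoring rules: how many manipulators are needed to make a preferred candidate win? The problem is $\NP$-hard. For Borda, a greedy algorithm is known to use at most one manipulator more than necessary. For general scoring rules on $m$ candidates, the known guarantee is $m-2$ extra manipulators.

We show that a constant number of extra manipulators always suffices. There are an absolute constant $c$ and a deterministic polynomial-time algorithm that finds a winning strategy for $k+c$ manipulators whenever one exists for $k$. The constant does not depend on the rule, on $m$ or on $k$, and the scores may be given in binary. Unless $\mathsf{P}=\NP$, this is best possible up to the value of $c$.

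Our algorithm rounds the configuration linear program of Keller, Hassidim and Hazon, and shows that its additive integrality gap, measured in manipulators, is bounded.
\end{abstract}

\section{Introduction}
Voting is the standard way for a group of people, or of software agents, to choose among alternatives on which they disagree. By the theorem of Gibbard and Satterthwaite~\cite{G73,S75}, every reasonable voting rule sometimes rewards misreporting. Bartholdi, Tovey and Trick~\cite{BTT89} suggested that a rule might nevertheless be safe if a profitable misreport is hard to compute.

We consider positional scoring rules $\Ra$ and the problem of \emph{unweighted coalitional manipulation} (UCM). The votes of the non-manipulators are known, and $k$ manipulators look for a \emph{$p$-winning strategy}, that is, for ballots that elect their preferred candidate $p$. This problem is $\NP$-hard, already for Borda with two manipulators~\cite{BNW11,DKNWX14}.

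To measure how much protection such hardness gives, Zuckerman, Procaccia and Rosenschein~\cite{ZPR09} counted the extra manipulators that an efficient algorithm needs. They showed that one is enough for Borda. Xia, Conitzer and Procaccia~\cite{XCP10} treated all scoring rules, using $m-2$ extra manipulators for $m$ candidates. Keller, Hassidim and Hazon~\cite{KHH} kept the coalition fixed, and used a configuration linear program (C-LP) to approximate the score of the strongest rival of $p$.

These results leave a basic question open. Is Borda special, or can a designer choose a scoring vector that forces an efficient coalition to be much larger than an optimal one? We show that no such vector exists.
\begin{quotation}
\noindent{\bf Main Result:} \emph{Under every scoring rule, a winning strategy can be found efficiently once the coalition exceeds the minimum necessary size by an absolute constant.}
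\end{quotation}

\subsection{Our Results and Contributions}
The scoring vector is part of the input in all of the following statements.

\begin{theorem}\label{thm:main}
There are an absolute constant $c$ and a deterministic algorithm for $\Ra$-UCM, running in time polynomial in $k$ and the input length, that either outputs a $p$-winning strategy for $k+c$ manipulators or correctly reports that none exists for $k$ manipulators.
\end{theorem}

The work lies in a rounding theorem for the C-LP of Section~\ref{sec:lp}.

\begin{theorem}\label{thm:round}
Every solution of the C-LP for $k$ manipulators can be rounded in polynomial time to a $p$-winning strategy for $k+c$ manipulators.
\end{theorem}

Trying $k=1,2,\ldots$ in turn gives the following.

\begin{corollary}
If $k^*$ is the least number of manipulators who can make $p$ win, then a $p$-winning strategy for at most $k^*+c$ manipulators can be found in time polynomial in $k^*$ and the input length.
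\end{corollary}

We compare this with earlier work.
\begin{itemize}
\item The additive error drops from $m-2$~\cite{XCP10} to a constant. The hardness of Borda-UCM excludes error $0$ unless $\mathsf{P}=\NP$.
\item The score error in~\cite{KHH} is $k$ times the largest variation of $\vec\alpha$ over $O(\sqrt{m\log m})$ consecutive positions. If $\vec\alpha$ has a large jump, this is comparable to the whole voting power of the coalition. Our bound is unaffected by jumps, and needs neither randomization nor polynomially bounded scores.
\item If no manipulators can be added, Theorem~\ref{thm:main} still finds a winning strategy for a coalition of size $k$ whenever $k-c$ of its members would suffice.
\end{itemize}
The constant $c$ is large and we have not optimized it. We do not treat weighted manipulators.

\subsection{Related Work}
\paragraph{Easiness and Hardness Results.} UCM is polynomial when the number of candidates is bounded~\cite{CSL07}. It was proved $\NP$-complete for a specially constructed scoring rule in~\cite{XCP10}, and then for Borda~\cite{BNW11,DKNWX14}.

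\paragraph{Approximating the Number of Manipulators.} The closest result is that of~\cite{XCP10}. It relaxes UCM to preemptive scheduling on uniform machines, and comes with an integrality gap showing that its analysis is tight. Davies et al.~\cite{DKNWX14} give further heuristics for Borda.

\paragraph{Approximating the Score.} Brelsford et al.~\cite{BFHSS08} give an approximation scheme for boundedly many candidates. The use of a C-LP for manipulation is due to~\cite{KHH}. We use the same program, with the winning condition as its target, and round it differently.

\paragraph{Configuration Linear Programs.} For bin packing, the C-LP can be rounded with logarithmic additive error~\cite{HR17}. A recent preprint shows that its gap is unbounded and that every constant additive error is $\NP$-hard to achieve~\cite{OAI26}. Our problem behaves differently because one extra manipulator supplies an item of \emph{every} size.

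We borrow several standard ideas. Approximate separation and rounding in geometrically shrinking stages come from Karmarkar and Karp~\cite{KK82}. Unit blocks and the final rounding of fractional items follow Shmoys and Tardos~\cite{ST93}. The sweep in Section~\ref{sec:empty} is the floating-variable argument of B\'ar\'any and Grinberg~\cite{BG81}. Lemma~\ref{lem:refill} is a form of the feasibility condition for preemptive scheduling~\cite{GS78}.

\section{Preliminaries}
\subsection{Problem Definition}
As in~\cite{KHH}, from now on the candidates are $p$ and $m$ rivals $c_1,\ldots,c_m$. The rule is given by integers $\alpha_0\le\cdots\le\alpha_m$. A voter gives $\alpha_m$ points to her first choice, $\alpha_{m-1}$ to her second, and so on. The input consists of $\vec\alpha$, the scores $\sigma_0,\ldots,\sigma_m$ that $p,c_1,\ldots,c_m$ receive from the non-manipulators, and $k\ge1$. We write $a^+=\max\{a,0\}$, and $|u|=\sum_j u_j$ for a nonnegative vector $u$.

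\subsection{Reduction to a Pure Covering Problem}
We may assume that the manipulators rank $p$ first. A ballot then gives the rivals one \emph{item} of each \emph{type} $j=1,\ldots,m$. Type $j$ has \emph{size} $d_j=\alpha_m-\alpha_{j-1}$, which is the amount by which the lead of its recipient over $p$ drops. Rival $c_i$ has \emph{demand} $D_i=\sigma_i-\sigma_0$, or one more if it beats $p$ in a tie.

A \emph{$k$-cover} gives each $c_i$ at most $k$ items of total size at least $D_i$, and uses each type at most $k$ times. A winning strategy for $k$ manipulators is a $k$-cover. Conversely, hand out the unused items of a $k$-cover until every rival has $k$ items. This gives a $k$-regular bipartite multigraph between rivals and types. By K\H{o}nig's theorem it splits into $k$ perfect matchings, which are winning ballots (cf.~\cite{DKNWX14}).

We assume that $d_1>\cdots>d_m>0$. To arrange this, take $N>(k+c)m$, and replace $d_j$ by $Nd_j+m+1-j$ and $D_i$ by $ND_i$. This changes neither the $k$-covers nor the $(k+c)$-covers.

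\section{Linear Programming for UCM}\label{sec:lp}
\subsection{Solving the C-LP}
A \emph{configuration} for $c_i$ is a vector $u\in\mathbb Z_{\ge0}^m$ with $|u|\le k$ and $d\cdot u\ge D_i$. The C-LP has a variable $x_{i,u}\ge0$ for each configuration, and the constraints
\[
\sum_u x_{i,u}=1\quad\forall i,\qquad\qquad \sum_{i,u}u_jx_{i,u}\le k+1\quad\forall j .
\]
We allow $k+1$ copies of each type, rather than $k$, in order to handle binary scores.

\begin{lemma}\label{lem:solve}
In polynomial time we can find a solution of the C-LP, or conclude that there is no $k$-cover.
\end{lemma}
\begin{proof}
Assume that every rival has a configuration. Run the ellipsoid method~\cite{GLS81} on the system $\pi\ge0$, $|\pi|=1$, $\sum_i y_i\ge k+1$, and $y_i\le\pi\cdot u$ for every configuration $u$ of $c_i$.

Given prices $\pi$, round them down to multiples of $1/(2km)$. Dynamic programming finds the largest total size for each number of items and each rounded price. This gives, for each $i$, a configuration $u^i$ whose price is within $1/(2m)$ of the cheapest. If $\pi\cdot u^i<y_i$ for some $i$, we have a violated constraint. Otherwise the cheapest configurations cost at least $k+1/2$ in total. A $k$-cover costs at most $k$, so none exists and we stop.

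If we never stop in this way, we obtain polynomially many constraints that are together infeasible. By duality, the C-LP restricted to their configurations is feasible.
\end{proof}

Passing to a basic solution, we assume that at most $2m$ variables are positive.

\subsection{Options and Sand}
Let $L=\lfloor\log_2m\rfloor$. For $0\le g\le L$, \emph{group} $g$ consists of the types $2^g\le j<2^{g+1}$, and $\delta_g=d_{2^g}$ is its largest size. At \emph{level} $t$, the types $j<2^t$ are \emph{whole}. The other types are \emph{sand}, and may be used fractionally.

An \emph{option} $A$ of level $t$ consists of a rival $c_i$, an integer vector $u_A$ of at most $k$ whole items, and a \emph{debt} $\beta_A\ge0$. It has $q_A=k-|u_A|$ \emph{slots} and residual demand $r_A=D_i-\beta_A-d\cdot u_A$. It is \emph{light} if $q_A\ge k/2$, and \emph{heavy} otherwise. A \emph{filling} of a pair $(q,r)$ is a sand vector $z\ge0$ with $|z|\le q$ and $d\cdot z\ge r$. The \emph{line} of $A$ is
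\begin{equation}\label{eq:line}
\lambda_A(\theta)=r_A-q_A\theta=D_i-\beta_A-k\theta-\sum_j u_{A,j}(d_j-\theta).
\end{equation}
We put $\psi_A=\lambda_A^+$. The \emph{density} of $A$ is $\kappa_A=r_A/q_A$, or $-\infty$ if $q_A=0$.

All our options satisfy $\lambda_A(\delta_t)\le0$, which says that $(q_A,r_A)$ has a filling. Hence an option with $\lambda_A(\theta)>0$ for some $\theta$ has a slot. We use two operations.
\begin{itemize}
\item To \emph{coarsen} $A$ to a level $t'<t$, move its items of groups $\ge t'$ into its filling. We write $\lambda_A^s$ for the line of $A$ coarsened to level $s+1$. By \eqref{eq:line}, $\lambda_A^s\ge\lambda_A$ on $[0,\delta_t]$.
\item To \emph{cap} $A$ at $\theta\le\delta_t$ with a group $g<t$, add \emph{extra} items of type $2^g$ until $\lambda_A(\theta)\le0$. Each lowers $\lambda_A(\theta)$ by $\delta_g-\theta$.
\end{itemize}

\begin{lemma}\label{lem:refill}
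Let pairs $(q_A,r_A)$ with weights $x_A>0$ have fillings $z_A$ at level $t$. Let pairs $(q_B,r_B)$ with weights $x_B>0$ satisfy
\[
\sum_B x_B(r_B-q_B\theta)^+\le\sum_A x_A(r_A-q_A\theta)^+\qquad\forall\theta\ge0 .
\]
Then the latter have fillings with $\sum x_Bz_B\le\sum x_Az_A$, which can be found by linear programming.
\end{lemma}
\begin{proof}
Put $y=\sum x_Az_A$. The right-hand side is at most $\sum_jy_j(d_j-\theta)^+$. Taking $\theta=\delta_t$ shows that each $B$ has some filling. By Farkas' lemma it suffices to show, for all prices $\pi\ge0$, that the cheapest fillings have weighted total price at most $\pi\cdot y$.

Let $f$ be the lower convex envelope of $(0,0)$ and the points $(d_j,\pi_j)$ of the sand types. The cheapest filling of $(q,r)$ costs $qf(r^+/q)$, or $0$ if $q=0$. The function $f$ is a nonnegative combination of functions $(\,\cdot-\theta)^+$ with $\theta\ge0$. So the total is at most $\sum_j y_jf(d_j)\le\pi\cdot y$.
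\end{proof}

\begin{lemma}\label{lem:vertex}
Suppose that options have weights summing to $1$ for each rival, and that some options are arranged in disjoint blocks of weight $1$. Let $T$ linear functions of the weights be given. We can compute new weights that preserve these sums, these functions, and all weights equal to $0$ or $1$, so that at most $2T$ options outside the blocks have fractional weight.
\end{lemma}
\begin{proof}
Take a vertex of the polytope of such weights. Suppose it has $F$ fractional options inside blocks and $F'$ outside. Their columns are linearly independent. A rival or block that has a fractional option has at least two. Hence $F+F'\le(F+F')/2+F/2+T$.
\end{proof}

\section{Algorithm for UCM}
The rounding passes through stages $t=L,\ldots,1$, and works at level $t$ in stage $t$. A rival whose choice is fixed at level $t$ can be compensated by four items of type $2^t$. Since $c$ extra ballots contain $c2^t$ items at least this large, we can afford $O(2^t)$ such rivals.

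The whole types impose only $2^t$ constraints, so Lemma~\ref{lem:vertex} nearly achieves this. The difficulty is the sand, which by Lemma~\ref{lem:refill} imposes one constraint for every $\theta$. Where the sizes decrease gradually, we approximate these by few constraints, with an error that is summable over the stages. Where the sizes drop sharply, we use two devices. Options of low density are compensated from a \emph{bank}. Options of high density are placed in the blocks of a \emph{store}, which Lemma~\ref{lem:vertex} maintains for free and which we pay for only once. Algorithm~\ref{alg} gives the outline.

\begin{algorithm}[t]
\caption{Rounding the C-LP.}\label{alg}
Turn the solution into options of level $L$ and create the banks (Section~\ref{sec:banks})\;
\For{$t=L,\ldots,1$}{
Balance the open options and distribute them among banks, stores and classes (Section~\ref{sec:balance})\;
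Sample the sand constraints of each class (Section~\ref{sec:sample})\;
Move to a vertex and settle the integral open options (Section~\ref{sec:vertex})\;
If group $t-1$ is steep, empty its store and bank (Section~\ref{sec:empty})\;
Coarsen the open options to level $t-1$ and raise their debt to $\beta_{t-1}$\;
}
Settle the remaining rivals, round the sand and add items (Section~\ref{sec:finish})\;
\end{algorithm}

\subsection{Invariants}
Let $K$ be a sufficiently large absolute constant. Constants hidden in $O(\cdot)$ do not depend on $K$. Put
\[
n_t=2^tK,\qquad \eta_t=1/\lfloor\sqrt{n_t}\rfloor,\qquad \beta_t=\delta_t+\sum_{t<t'\le L}\eta_{t'}\delta_{t'} .
\]
Then $\beta_t+\eta_t\delta_t\le2\delta_t$ and $\beta_{t-1}=\beta_t+\eta_t\delta_t+(\delta_{t-1}-\delta_t)$.

A group $s<L$ is \emph{steep} if $\delta_s\ge2\delta_{s+1}$. A group $s<t$ is \emph{wide} in stage $t$ if $\delta_s\ge n_t^6\delta_{s+1}$. It then stays wide down to stage $s+1$. Every steep group will have a fixed threshold $R_s\in[0,\delta_{s+1}]$. An option is \emph{$s$-high} if $\lambda_A^s(R_s)>0$.

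A rival $c_i$ is \emph{settled with grade $t$} if it has an integer vector $u\ge0$ and a vector $z\ge0$ on the types $j\ge2^t$, such that
\[
|u|+|z|\le k\qquad\text{and}\qquad d\cdot(u+z)\ge D_i-3\delta_t .
\]
Every unsettled rival has options whose weights $x_A$ sum to $1$. Options of weight $0$ are deleted. At the start of stage $t$, each option is \emph{open} or lies in the bank or store of a steep group $s<t$, and the following hold.
\begin{description}
\item[(I1)] There are at most $n_t$ open options. They have level $t$, debt $\beta_t$, and fillings.
\item[(I2)] An option in bank or store $s$ has level $s+1$, keeps the debt it entered with, and satisfies $-\delta_s\le\lambda_A(R_s)\le\delta_s/2$. It has no filling of its own. Bank $s$ holds a vector $y_s\ge0$ on the types $j\ge2^{s+1}$, and a number $Q_s$ that is at least $|y_s|$ and at least $\sum x_Aq_A$ over the bank. Its \emph{surplus} $d\cdot y_s-R_sQ_s$ is nonnegative, and is at least $\delta_s/16$ if $R_s>0$.
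\item[(I3)] For steep $s<t$, every option that is open, or lies in a bank or store $s'>s$, has $\lambda_A^s(R_s)\le\delta_s/2$.
\item[(I4)] Count the items of settled rivals, the whole items and fillings of options (by weight), and the sand in banks and stores. Each type is used at most $k+1$ times, apart from at most $2^g$ extra items of type $2^g$ for each $g$.
\end{description}
By (I4), the options hold at most $2^{g+1}(k+2)\le6k2^g$ whole items of groups $\le g$, counted by weight. Consequently,
\begin{equation}\label{eq:heavy}
\text{heavy options with all items in groups $\le g$ weigh at most $12\cdot2^g$.}
\end{equation}
Adding whole items, raising debts and coarsening never increase $\lambda_A^s(R_s)$. So these operations preserve (I3), and never make an option $s$-high.

\subsection{Creating the Banks}\label{sec:banks}
Each configuration of positive weight becomes an open option of level $L$ with debt $\beta_L$. Its items of group $L$ form its filling.

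Go over the steep groups $s$ in increasing order. Let $R_s$ be the least $\theta\ge0$ at which the open options with $\lambda_A^s(\theta)>\delta_s/2$ satisfy $\sum x_A\lambda^s_A(\theta)\le\delta_s/8$. Then $R_s\le\delta_{s+1}\le\delta_s/2$. These options are the \emph{donors}. If $R_s>0$, then by minimality we can add donors with $\lambda_A^s(R_s)=\delta_s/2$, splitting at most one option, until the sum is exactly $\delta_s/8$.

Coarsen the donors to level $s+1$ and move them to bank $s$. Set $y_s=\sum x_Az_A$ and $Q_s=\sum x_Aq_A$. The surplus is nonnegative, and at least $\delta_s/8$ if $R_s>0$. Finally, cap the donors at $R_s$ with group $s$. They weigh at most $1/4$, so this takes at most $\sum x_A(1+2\lambda_A(R_s)/\delta_s)\le1/2$ extra items. At most $2m+L\le n_L$ options are open, and the invariants hold.

\subsection{Balancing}\label{sec:balance}
Fix a stage $t$, and write $n=n_t$ and $\eta=\eta_t$. Let $M=kn_L^2$. Split each open option into \emph{atoms} of weight $1/M$ and a remainder of smaller weight. Replace each remainder by a \emph{dummy} option holding $k$ extra items of type $1$. Dummies need no sand and are never high. Together they weigh at most $1/(kn)$.

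Initially all atoms are \emph{working}, and $\rho_t=\delta_t$. For $g=t-1,\ldots,0$ we do the following. At the start of iteration $g$, the whole items of working atoms lie in groups $\le g$.
\begin{description}
\item[(a)] If $g$ is wide, all $g$-high working atoms stop working. The heavy ones enter bank $g$. If some light one has density below $\rho_{g+1}-20\delta_{g+1}/k$, then all the light ones enter store $g$ as a \emph{batch}. Otherwise they join \emph{class} $g+1$ if $\delta_{g+1}\ge2\delta_t$, and the \emph{grid class} if not.
\item[(b)] Let $\rho$ be the least $\theta\ge0$ such that $\lambda_A(\theta)\le\delta_g-\theta$ for all working atoms. Suppose a working atom $B$ holds an item of group $g$ and has $\lambda_B(\rho)<-(\delta_g-\rho)$. Take this item from $B$. If $\rho>0$, give it to a working atom $A$ with $\lambda_A(\rho)=\delta_g-\rho$; otherwise discard it. Recompute $\rho$, and repeat as long as possible.
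\item[(c)] Let $\rho_g$ be the final value of $\rho$, and $\Delta_g=\delta_g-\rho_g$. The working atoms that hold an item of group $g$ stop working and join class $g$. We call them \emph{holders}.
\end{description}

\begin{lemma}\label{lem:balance}
Balancing takes polynomial time and does not increase $\sum x_A\psi_A$ on $[0,\infty)$. It preserves (I3) and makes no atom high. Moreover, $\rho_0\le\cdots\le\rho_t$, and $\rho_g\le R_s$ for every steep $s$ with $g\le s<t$.
\end{lemma}
\begin{proof}
At the start of iteration $g$, all working atoms satisfy
\begin{equation}\label{eq:upper}
\lambda_A(\rho_{g+1})\le\delta_{g+1}-\rho_{g+1},
\end{equation}
so $\rho\le\rho_{g+1}$. For steep $s\ge g$ and $\theta=\min\{R_s,\delta_t\}$, (I3) gives $\lambda_A(\theta)\le\delta_s/2\le\delta_g-\theta$, so $\rho\le R_s$.

After a move we have $\lambda_B(\rho)<0$ and $0\le\lambda_A(\rho)\le\delta_g-\rho$. Hence $\rho$ never increases, and a receiver never gives later in the iteration. So each item moves at most once. For steep $s\ge g$, the giver ends with $\lambda^s_B(R_s)\le\lambda_B(\rho)<0$. For $s<g$ its line $\lambda_B^s$ is unchanged.

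For $\theta\ge\rho$, the value $\psi_B(\theta)$ stays zero and $\psi_A(\theta)$ does not grow. For $\theta<\rho$ we have $\psi_A+\psi_B=\lambda_A+\lambda_B+(-\lambda_B)^+$ both before and after the move. The sum $\lambda_A+\lambda_B$ is unchanged, and the last term does not grow.
\end{proof}

By Lemma~\ref{lem:refill} we can now refill all atoms. An atom entering bank $s$ adds $z_A/M$ to $y_s$ and $q_A/M$ to $Q_s$. Its density exceeds $R_s$, so the surplus does not decrease.

\paragraph{Stores.} A store is a list of atoms, to which each batch is appended in order of increasing density. The list is cut into \emph{blocks} of $M$ consecutive atoms, and only the last block may be incomplete. A block owns the \emph{lot} of sand $\sum z_A/M$, whose \emph{capacity} is $\sum q_A/M$. The lot, its capacity, and the least and greatest density of the block refer to the atoms as they entered. A share of the lot with capacity $q$ fills any option with $q$ slots whose density is at most the least density of the block.

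The weights of stored options will change. Until the store is emptied, we preserve the weight of each block and the value of $\sum x_Aq_A$ over the store.

\paragraph{Empty Atoms.} The atoms still working hold no whole items. Suppose all options of a rival are working atoms or dummies. We settle it with grade $t$, $u=0$ and $z=\sum x_Az_A$. Its atoms weigh at least $1-1/k$ and have $r_A\le k\delta_t$, so $d\cdot z\ge r_A-\delta_t\ge D_i-3\delta_t$. All other working atoms join class $0$.

\begin{lemma}\label{lem:class}
An atom $A$ of class $g$ has whole items only in groups $\le g$, has $\kappa_A\le R_s$ for every wide $s\ge g$, and satisfies
\[
-40\Delta_g\le\lambda_A(\rho_g)\le\Delta_g .
\]
\end{lemma}
\begin{proof}
The atom was working at the end of (b) in iteration $g$, and has not changed since. This gives everything except the lower bound. Holders satisfy $\lambda_A(\rho_g)\ge-\Delta_g$. An atom that joined in (a) has $\lambda_A(\rho_g)\ge-20\delta_g$, and in that case $\Delta_g\ge\delta_g/2$.

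Now let $A$ be an empty atom of class $0$. Its rival has another option $A'$ that is a holder, or a donor, or stopped working in (a) in this or an earlier stage. If $A'$ is a holder of class $g'$, then \eqref{eq:line} gives $\lambda_A(\rho_0)\ge\lambda_{A'}(\rho_0)\ge-\Delta_{g'}\ge-\Delta_0$. Otherwise $\lambda_{A'}(R_s)\ge-\delta_s$ for some steep $s<t$. The debt of $A$ is at most $2\delta_t\le\delta_s$, and $\rho_0\le R_s$. Hence $\lambda_A(\rho_0)\ge-2\delta_s\ge-4\Delta_0$.
\end{proof}

\subsection{Sampling the Sand Constraints}\label{sec:sample}
Fix a class $g$, and write $\rho=\rho_g$ and $\Delta=\Delta_g$. Its \emph{leaders} are its heavy atoms and its $M$ densest light atoms (all of them, if there are fewer). By \eqref{eq:heavy} the leaders weigh at most $W=13\cdot2^g$. Let $\Psi$ and $\Phi$ be the sums $\sum x_A\psi_A$ over the class and over the leaders, respectively. Every non-leader $A$ satisfies
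\begin{equation}\label{eq:follow}
\psi_A(\theta)\le k(\kappa_A-\theta)^+\le2\Phi(\theta),
\end{equation}
since light leaders of total weight $1$ are at least as dense. Hence $\Psi\le3n\Phi$.

Put $V_a=40W\Delta$. If there is a wide group $s\ge g$, take the smallest one, say that the class is \emph{backed} by bank $s$, and put $V_b=\delta_s/n^6$. Otherwise put $V_b=\min\{\Delta,\delta_t\}/n^3$. In both cases $V_b\le V_a$. Each group that is not wide spans a ratio below $n^6$, so
\begin{equation}\label{eq:scales}
\log(V_a/V_b)=O(t\log n)=O(\log^2n).
\end{equation}
Let $a$ and $b$ be the least $\theta\ge0$ with $\Phi(\theta)\le V_a$ and with $\Phi(\theta)\le V_b$, respectively. Then $a\le b\le\delta_t$, and $a\le\rho$ by Lemma~\ref{lem:class}.

We give each option of the class a \emph{nominal density} $\tilde\kappa_A$ and a \emph{deficit} $e_A$.
\begin{enumerate}
\item From each leader with $\lambda_A(a)>0$, split off an $\eta$ fraction and cap it at $a$ with group $g$. It gets $\tilde\kappa_A=a$ and $e_A=0$.
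\item Every other option gets $\tilde\kappa_A=\min\{\kappa_A,b\}$ and $e_A=\psi_A(b)$. Thus $\sum x_Ae_A\le3nV_b$.
\item If the class is not backed, cap the options with $e_A>\eta\delta_t$ at $b$ with group $g$. They keep $\tilde\kappa_A=b$ and get $e_A=0$.
\end{enumerate}
Capping at $\theta$ takes at most $1+\psi_A(\theta)/\Delta$ items. Indeed, if $\theta\le\rho$ then each item lowers $\lambda_A(\theta)$ by at least $\Delta$, and if $\theta\ge\rho$ then one item suffices. So step 1 uses at most $41\eta W$ extra items. Step 3 applies to weight at most $3n^{-3/2}$, and uses $O(n^{-3/2})$ items. Over all stages, and including the dummies and donors, type $2^g$ receives $1/2+O(2^g/\sqrt K)\le2^g$ extra items, as (I4) requires.

Let $\tilde\psi_A(\theta)=q_A(\tilde\kappa_A-\theta)^+$ and $\tilde\Psi=\sum x_A\tilde\psi_A$. Step 1 removes $\eta\Phi(\theta)$ at each $\theta\ge a$. At each $0\le\theta<a$ it removes at least $\eta\Phi(a)=\eta V_a$. Therefore
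\begin{equation}\label{eq:reserve}
\tilde\Psi\le\Psi-\eta\min\{\Phi,V_a\}\qquad\text{on }[0,\infty).
\end{equation}

\begin{lemma}\label{lem:sample}
We can compute a set $\Theta$ of $O(n^{3/4}\log^2n)$ points with the following property. If weights $x'\ge0$ satisfy $\sum x'_A\tilde\psi_A=\tilde\Psi$ on $\Theta$, then $\sum x'_A\tilde\psi_A\le\Psi$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
The function $\sum x'_A\tilde\psi_A$ is convex and vanishes beyond $b$. By \eqref{eq:reserve}, it suffices to choose $\Theta\ni0,a,b$ so that the linear interpolation of $\tilde\Psi$ exceeds $\tilde\Psi$ by at most $\eta\min\{\Phi,V_a\}$ on $[0,b]$.

By \eqref{eq:scales}, we can cut $[a,b]$ into $O(\log^2n)$ intervals, each with a number $V$ such that $V\le\Phi\le2V$ on it. Add the interval $[0,a]$, with $V=V_a$. Ignore degenerate intervals, and put all endpoints in $\Theta$. It suffices to achieve error $\eta V$ on each interval $I$. Only options whose nominal density is interior to $I$ contribute to the error, and for these $\tilde\psi_A=\psi_A$.

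Up to a linear function, the contribution of the leaders is monotone with values in $[0,2V]$. If $I\subseteq[a,b]$, this holds because it is at most $\Phi$. If $I=[0,a]$, it differs by a linear function from $\sum x_A(-\lambda_A)^+$, which is at most $40W\Delta$ because $a\le\rho$. Add the points at which this monotone function reaches the multiples of $\eta V/2$. There are $O(\sqrt n)$ of them, and the error of the leaders becomes at most $\eta V/2$.

The densities of the contributing non-leaders lie in an interval of length $4V/k$. If $I\subseteq[a,b]$, this follows from \eqref{eq:follow} at the left end of $I$. If $I=[0,a]$, they are at least $\rho-80\Delta/k$ by Lemma~\ref{lem:class}. Their total slope $\sum x_Aq_A$ is at most $nk$. Let $P=\lceil3n^{3/4}\rceil$. Cut that interval into $P$ equal parts, and also cut at each density where the cumulative slope passes a multiple of $nk/P$. Each part has length at most $4V/(kP)$, and the slope changes by at most $nk/P$ in its interior. The error of the non-leaders is thus at most $4nV/P^2\le\eta V/2$.
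\end{proof}

\paragraph{The Grid Class.} Its atoms are light. By \eqref{eq:upper}, those that joined in the same iteration have densities in an interval of length $22\delta_{g+1}/k\le44\delta_t/k$. Their nominal densities are their densities rounded down to multiples of $\eta\delta_t/k$. This gives $O(t\sqrt n)$ distinct values, and lowers each residual demand by at most $\eta\delta_t$.

\subsection{Moving to a Vertex}\label{sec:vertex}
Apply Lemma~\ref{lem:vertex} to all options, with the complete blocks of all stores as blocks, and with the following functions.
\begin{description}
\item[(S1)] For each type $j<2^t$, the sum $\sum x_Au_{A,j}$.
\item[(S2)] For each steep $s<t$, the weight of its donors, the weight of its incomplete block, and the sums $\sum x_Aq_A$ over its bank and over its store.
\item[(S3)] For each class $g$, the sum $\sum x_Ae_A$ and the sums $\sum x_A\tilde\psi_A(\theta)$ for $\theta\in\Theta$.
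\item[(S4)] For each nominal density in the grid class, the sum $\sum x_Aq_A$ over its options.
\end{description}
Their number is
\begin{equation}\label{eq:T}
T=2^t+O(n^{3/4}\log^3n).
\end{equation}
By Lemmas~\ref{lem:sample} and~\ref{lem:refill}, each class can fill its nominal pairs $(q_A,q_A\tilde\kappa_A)$ from its own sand. The same holds for the grid class, by (S4). In the grid class and in classes that are not backed, a filling falls short of $r_A$ by at most $\eta\delta_t$. We remove these shortfalls by raising the debt of all open options to $\beta_t+\eta\delta_t$. The remaining deficits are paid by the banks.

\begin{lemma}\label{lem:bank}
Bank $s$ can pay the deficits of all classes that it backs, without changing any weight, while losing at most $4t\delta_s/n^5$ of its surplus.
\end{lemma}
\begin{proof}
An option with $e_A>0$ has $b<\kappa_A\le R_s$ by Lemma~\ref{lem:class}, where $b$ is the threshold of its class. So we may assume $R_s>0$, and the surplus is at least $\delta_s/16$.

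Divide the types with $d_j>R_s$ into at most $2^t$ parts: each whole type alone, and all sand types together. The restriction $y'$ of $y_s$ to some part satisfies $d\cdot y'-R_s|y'|\ge\delta_s/(16\cdot2^t)\ge\delta_s/n$. Let $w=y'/|y'|$.

For an option with $e_A>0$, put $v_A=d\cdot w-b\le\delta_{s+1}$ and $h_A=\lceil e_A/v_A\rceil$. Since $e_A\le q_A(R_s-b)\le q_Av_A$, we have $h_A\le q_A$. The option gives the fraction $h_A/q_A$ of its filling to the bank, and receives $h_Aw$. This is either sand or $h_A$ whole items of one type. It now has, in total size, at least $q_Ab+h_Av_A\ge q_Ab+e_A$, as needed.

A class belongs to at most $n$ rivals. So in each class $\sum x_Ah_Av_A\le3nV_b+n\delta_{s+1}\le4\delta_s/n^5$, and the total over all classes is at most $4t\delta_s/n^5$. This total bounds the loss of surplus, and $|y_s|$ does not grow. The total is also less than $\delta_s/n$, and $v_A\ge d\cdot w-R_s$. Hence $\sum x_Ah_A\le|y'|$, so the bank has enough to give.
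\end{proof}

The losses of all stages sum to less than $\delta_s/16$, which maintains (I2). We now settle, with grade $t$, every rival that has an open option of weight $1$. At most $2T$ open options remain.

\subsection{Emptying a Store}\label{sec:empty}
The key property of a store is that it is almost sorted, although it was filled over many stages.

\begin{lemma}\label{lem:sorted}
For every $\theta$, at most three blocks of a store have least density below $\theta$ and greatest density at least $\theta$.
\end{lemma}
\begin{proof}
Consider store $s$, and let $\gamma=\delta_{s+1}/k$. Suppose a batch enters in stage $t$, and let $\tau$ be the value of $\rho_{s+1}$ in that stage. By \eqref{eq:upper}, the densities in the batch are at most $\tau+2\gamma$. We claim that every atom $A$ of a later batch has density at least $\tau-6\gamma$.

Let $A'$ be the option from which $A$ descends, just after the balancing of stage $t$. No operation makes an option $s$-high, so $A'$ and all options between $A'$ and $A$ are $s$-high. While $s$ is wide, items of groups $\le s$ are moved, added by capping, or received from a bank only by atoms that remained working after (a) in iteration $s$. Those atoms are not $s$-high. Hence $\lambda^s_{A'}$ and $\lambda^s_A=\lambda_A$ differ only by the growth of the debt, which is at most $2\delta_{s+1}$.

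The option $A'$ was not working at the start of iteration $s$, since it would then have entered bank or store $s$. It is not in a bank or store $s'\le s$ either, since these are not emptied before store $s$ is. So there are two cases.
\begin{itemize}
\item $A'$ is a holder of a class $g>s$. Then $\lambda_{A'}(\rho_g)\ge-\delta_g$ and $\tau\le\rho_g$.
\item $A'$ is a donor of a group $s'>s$, or stopped working in (a) for such a group. Then $\lambda_{A'}(R_{s'})\ge-\delta_{s'}$ and $\tau\le R_{s'}$, by Lemma~\ref{lem:balance}.
\end{itemize}
In both cases $\lambda^s_{A'}(\tau)\ge\lambda_{A'}(\tau)\ge-\delta_{s+1}$. Therefore $\lambda_A(\tau)\ge-3\delta_{s+1}$. Since $A$ is light, the claim follows.

Let $\tau'$ be the corresponding value for the next batch. That batch contains a density below $\tau'-20\gamma$, so $\tau'>\tau+14\gamma$. By the claim, all batches after that one have densities at least $\tau'-6\gamma>\tau+2\gamma$. Thus every batch lies entirely below all batches that come two or more places later. Each batch is sorted, so along the list the truth value of $\kappa_A\ge\theta$ changes at most three times.
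\end{proof}

Suppose that $s=t-1$ is steep. Order the complete blocks of store $s$ by decreasing greatest density, and \emph{release} them one at a time. After each release apply Lemma~\ref{lem:vertex}, no longer treating the released blocks as blocks. Preserve (S1), (S2), the weight of each open option, and the total weight of the released options. These are at most $4T$ functions.

After the $\ell$-th step, the first $\ell$ blocks have total weight $\ell$. At most $8T$ of their options are fractional, and the others never change again. So in the end at most $\ell+8T$ of their options have weight $1$.

Let $J$ be the set of options of store $s$ that end with weight $1$. Remove from $J$ its $H=2(8T+3+6\cdot2^s)$ densest members, or all members if there are fewer.

\begin{lemma}\label{lem:lots}
The options left in $J$ can be filled from the lots of the complete blocks, so that each lot serves at most three of them.
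\end{lemma}
\begin{proof}
Fix $\theta$, and let $\ell$ be the number of complete blocks with greatest density at least $\theta$. Originally at most $\ell+8T$ members of $J$ had density at least $\theta$. Each has between $k/2$ and $k$ slots. So those left, if there are any, have at most $k(\ell+8T-H/2)=k(\ell-3-6\cdot2^s)$ slots in total.

By Lemma~\ref{lem:sorted}, at least $\ell-3$ complete blocks have least density at least $\theta$. The capacity of a block is at most $k$ times its weight. By (S2), the differences sum to $\sum x_A|u_A|$ over the store, which is at most $6k2^s$. Hence these blocks have total capacity at least $k(\ell-3-6\cdot2^s)$.

We can therefore serve the options in order of decreasing density, from the lots in order of decreasing least density. A lot has capacity at most $k$, so it meets at most three options.
\end{proof}

We settle the rivals of these options. The grade of such a rival is the smallest among the stage in which its option was stored and the stages in which the blocks serving it were completed. Its sand and its debt meet the requirements of that grade.

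All other options of store $s$ and bank $s$ become open, with debt $\beta_s$. This raises each debt by at least $\delta_s-\delta_{s+1}\ge\delta_s/2$, so by (I2) their densities are now at most $R_s$. The unused capacity of the lots equals $\sum x_Aq_A$ over the remaining options of the store. Every lot has least density above $R_s$, so these options can be filled. An option of the bank is filled with $(q_A/Q_s)y_s$, or with nothing if $q_A=0$.

Now count the open options. At most $8T$ are fractional, and at most $H$ were removed from $J$. Any other one is a heavy option of weight $1$ from the bank, because the donors weigh at most $1/4$. By \eqref{eq:heavy} and \eqref{eq:T}, the total is at most
\[
8T+H+12\cdot2^s=O(2^t+n^{3/4}\log^3n)\le n/2=n_{t-1}
\]
for large $K$. If $t-1$ is not steep, there are only $2T\le n_{t-1}$ open options. Coarsening the open options to level $t-1$ and setting their debt to $\beta_{t-1}$ restores all invariants.

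\subsection{Completing the Strategy}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:round}]
After stage $1$ there are no banks or stores, and there are at most $n_0$ open options, all of level $0$. Settle each remaining rival with grade $0$, $u=0$ and $z=\sum x_Az_A$.

At most $7n_t$ rivals have grade $t$. Indeed, such a rival had one of the at most $n_t$ open options of level $t$, or is served by a block completed in stage $t$. There are at most $n_t+t$ such blocks, and each serves at most three rivals.

Write the vectors $z$ as the rows of a matrix. The prefixes of the rows form a laminar family of sets of entries, and so do the columns. By integrality of network flows, we can compute a nonnegative integer matrix in which every row-prefix sum and every column sum is the old one rounded up or down. Each rival then has at most $k$ items. By summation by parts, a rival of grade $t$ loses at most $\delta_t$ in total size. Four more items of type $2^t$ therefore meet its demand.

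By (I4), each type is now used at most $k+1$ times, except for at most $2^g+28n_g=(1+28K)2^g$ further items of each type $2^g$. Replace these further items by items spread evenly over the types $2^{g-1}<j\le2^g$, which are at least as large. Each type gains at most $2+56K$ copies. The result is a $(k+c)$-cover with $c=56K+3$, and hence a winning strategy.

Each of the $L$ stages creates polynomially many options and solves polynomially many linear programs. It remains to bound the lengths of the numbers. Creating a bank multiplies the length of the weights by a constant, and this happens at most $\log_2m$ times. The functions passed to Lemma~\ref{lem:vertex} have coefficients computed from the input and the current atoms, so these coefficients have polynomial length. Each call thus multiplies the common denominator of the weights by a determinant of polynomial length. Finally, our requirements on the sand form a linear system in the vectors $x_Az_A$, the lots, the bank vectors and the sand of settled rivals. Its coefficients are $0$, $1$ and the $d_j$. Passing to a basic solution after each stage keeps these vectors short.
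\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:solve} with Theorem~\ref{thm:round}.
\end{proof}

\section{Conclusions}
For every positional scoring rule, computational hardness costs an unweighted coalition at most a constant number of ballots. The configuration LP determines the necessary coalition size to within the same constant. Several questions remain.
\begin{enumerate}
\item Determine the best constant. We do not know whether a single extra manipulator suffices for every scoring rule, as it does for Borda.
\item Determine the exact additive gap of the C-LP.
\item Determine how much extra weight is needed in the weighted problem.
\end{enumerate}

\end{document}
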